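# Global rigidity of generic frameworks on algebraic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A framework on a surface $S\subset\mathbb R^3$ is a graph whose vertices are placed on $S$ and whose edges prescribe Euclidean distances. It is globally rigid if these distances determine the distances between all pairs of its vertices. Generic global rigidity has been characterised when $S$ is a plane, a sphere or a circular cylinder.

We characterise it on every other irreducible algebraic surface. A generic framework of a connected graph with at least seven vertices is globally rigid if and only if its rigidity matroid is connected and, when $S$ has a continuous symmetry, the graph is 2-connected. This proves the conjecture of Jackson, McCourt and Nixon for the cone, and shows that their necessary conditions are not sufficient on the ellipsoid.

## 1 Introduction

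A *surface* $S\subset\mathbb R^3$ is the real zero set of an irreducible polynomial $f$, assumed to have dimension two. A *framework* $(G,p)$ on $S$ consists of a finite simple graph $G=(V,E)$ and a point $p_v\in S$ for each $v\in V$. Frameworks $(G,p)$ and $(G,q)$ are *equivalent* if $|p_u-p_v|=|q_u-q_v|$ for all $uv\in E$, and *congruent* if this holds for all $u,v\in V$. We call $(G,p)$ *globally rigid* if every equivalent framework on $S$ is congruent to it. This is the uniqueness question that arises when sensors on a known surface are to be located from some of their mutual distances.

Let $\mathbb K$ be the field of real numbers algebraic over the coefficients of $f$. A framework is *generic* if $\mathbb K(p)$ has transcendence degree $2|V|$ over $\mathbb K$. A *symmetry* is an isometry of $\mathbb R^3$ preserving $S$. The symmetries form a group $\Gamma$, whose dimension $k$ is the *type* of $S$. Planes and spheres have type 3, and circular cylinders have type 2. The other surfaces of revolution, such as cones and tori, have type 1, as do the other cylinders over plane curves. All remaining surfaces have type 0.

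### 1.1 Rigidity

The *rigidity matrix* of $(G,p)$ is the differential at $p$ of the map $S^V\to\mathbb R^E$ recording the squared edge lengths. For generic $p$, its rows define the *rigidity matroid* $\mathcal R(G)$, which does not depend on $p$. A graph with at least $6-k$ vertices is *rigid* if this matroid has rank $2|V|-k$, and *redundantly rigid* if it stays rigid when any edge is deleted. We call $G$ *$\mathcal M$-connected* if it has at least two edges and no isolated vertices, and any two edges lie in a common circuit of $\mathcal R(G)$.

Nixon, Owen and Power [13, 14] described the rigidity matroid by edge counts when $k\geq1$. For $k=0$ the obvious count is not enough, because $K_5$ is dependent; see [10].

### 1.2 Global Rigidity

In the plane, a generic framework with at least four vertices is globally rigid exactly when its graph is 3-connected and redundantly rigid. This is due to Hendrickson [7], Connelly [3], and Jackson and Jordán [8]. Connelly and Whiteley [4] transferred the result to the sphere.

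Jackson, McCourt and Nixon [10] proved that, apart from small graphs, 2-connectivity and redundant rigidity are necessary on the circular cylinder and on the cone $x^2+y^2=z^2$. They conjectured that these conditions are sufficient on both surfaces [10, Conjecture 9.1]. On the ellipsoid they showed that connectivity and redundant rigidity are necessary, and knew of no example in which these are insufficient. Jackson and Nixon developed stress matrices for surfaces [11] and proved the conjecture for the cylinder [12], leaving the cone open. Our main result covers all remaining surfaces.

**Theorem 6.3.** *Let $(G,p)$ be a generic framework on a surface of type $k\leq1$, where $G$ is connected and has at least $7-k$ vertices. Then $(G,p)$ is globally rigid if and only if $G$ is $(k+1)$-connected and $\mathcal M$-connected.*

Thus, for these graphs, global rigidity is a generic property. It depends on $S$ only through its type, and can be tested in polynomial time. The conjecture for the cone is a special case of the following consequence.

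**Corollary 6.4.** *A generic framework with at least six vertices on a surface of type 1 is globally rigid if and only if its graph is 2-connected and redundantly rigid.*

Our use of matroid connectivity and circuits resembles the approach of Clinch [2] to direction-length frameworks, which builds on [8]. There a connected rigidity matroid is analysed through the last lobe of an ear decomposition. That lobe is a circuit of the matroid obtained by contracting the part already understood, and an edge count finds a vertex of degree three in it. We likewise contract the information on which two equivalent frameworks are known to agree, and count edges in a circuit of the contraction.

When $k\leq1$, however, such a circuit need not have any vertex of degree three. Instead of looking for an inductive construction, we show that each troublesome vertex of degree four can slide along a curve in both frameworks at once. These curves impose more conditions than generic points can satisfy.

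Section 2 collects geometric facts about $S$. Section 3 introduces lobes and sliding curves, and Section 4 proves the main technical theorem. We apply it to $\mathcal M$-connected graphs in Section 5 and characterise global rigidity in Section 6. Section 7 notes some remaining questions.

## 2 Preliminaries

From now on $k\leq1$. The identity component $\Gamma^0$ of $\Gamma$ is trivial, or consists of the rotations about an axis, or of the translations along a line. Screw motions do not occur, since a helix is Zariski dense in a circular cylinder. Let $\iota$ be a polynomial map over $\mathbb K$ whose fibres are the $\Gamma^0$-orbits. In suitable coordinates $\iota(X,Y,Z)$ is $(X,Y,Z)$, $(X^2+Y^2,Z)$ or $(X,Y)$ respectively. The group $\Gamma$ has finitely many components, each containing an element defined over $\mathbb K$, and the relation $y\in\Gamma x$ is closed.

A *mirror* is a plane whose reflection is a symmetry. If $k=1$, the planes containing the axis, or perpendicular to the translations, are mirrors, which we call *standard*. A *Killing field* is an infinitesimal isometry of $\mathbb R^3$. We write $S_{\mathbb C}$ for the complex zero set of $f$. It is irreducible, and every two-dimensional semialgebraic subset of $S$ is Zariski dense in it.

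### 2.1 Generic Points

We use standard facts about semialgebraic sets [1]. A point of a manifold which is semialgebraic over $\mathbb K$ is *generic* if it lies in no $\mathbb K$-semialgebraic subset of smaller dimension. For $S^V$ this agrees with the earlier definition. Generic points are dense. Near a generic point every $\mathbb K$-semialgebraic map is analytic of constant rank, and every $\mathbb K$-semialgebraic condition satisfied at the point continues to hold. When we call several points of $S$ generic, we mean that the tuple is generic.

**Lemma 2.1.** *Let $x_1,\dots,x_n$ be generic points of $S$.*

*(a) Any four are affinely independent. The line $x_1x_2$ is transverse to $S$ at $x_1$, and the projections of $x_2-x_1$ and $x_3-x_1$ to the tangent plane at $x_1$ are independent.*

*(b) No non-identity symmetry fixes both $x_1$ and $x_2$. If $k=0$, none fixes $x_1$.*

*(c) The Killing fields tangent to $S$ at $x_1,\dots,x_n$ form a space of dimension $\max\{6-n,k\}$.*

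*(d) If $n\geq7-k$, then every isometry mapping all the $x_i$ into $S$ is a symmetry.*

*Proof.* A failure of (a) would put one of the points in a plane determined by the others. For (b), a non-identity symmetry fixes at most a curve on $S$. So the points, and pairs of points, fixed by such symmetries form sets of dimension at most $k+1$ and $k+2$ respectively. In (c), each new generic point lowers the dimension by one, until only the fields tangent everywhere remain.

For (d), we argue as in [10]. The pairs $(g,x)$ with $g\notin\Gamma$ and $x\in(S\cap g^{-1}S)^n$ form a set of dimension at most $6+n$. The intersection depends only on the coset $\Gamma g$, so these tuples $x$ form a set of dimension at most $6+n-k<2n$. ∎

For $o\in S$, let $\nu_o(x)$ be the plane spanned by $o$ and the normal line to $S$ at $x$.

**Lemma 2.2.** *If $o,x$ are generic, then $\nu_o$ has rank two at $x$. In particular, the normal lines at $o$ and $x$ do not meet, even at infinity.*

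*Proof.* Let $N$ be the unit normal of $S$ and $u$ the unit normal of $\nu_o(x)$, so that $u\cdot(x-o)=u\cdot N=0$. If $du(\xi)=0$ for a tangent vector $\xi\neq0$, then $u\cdot\xi=u\cdot dN(\xi)=0$. Hence $\xi$ is a principal direction, and $o$ lies in a principal normal plane at $x$. Since $S$ is not a plane or sphere, $x$ is not umbilic. There are thus only two such planes, and the generic point $o$ lies in neither.

If the two normal lines met, then $\nu_o(x')$ would contain the normal at $o$ for all $x'$ near $x$, and the rank would be at most one. ∎

### 2.2 Recovering a Symmetry from Distances

The next lemma plays the role of the theorem of Jackson, Jordán and Szabadka [9] on the neighbours of a vertex of degree three.

**Lemma 2.3.** *Let $(a_1,a_2,a_3)$ and $(b_1,b_2,b_3)$ be non-collinear triples of smooth points of $S$, where the plane $b_1b_2b_3$ is not a mirror. Suppose that*
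$$\{(x,y)\in S\times S:\ |x-a_i|=|y-b_i|\text{ for }i=1,2,3\}$$
*has dimension at least two. Then some symmetry maps each $a_i$ to $b_i$.*

*Proof.* Put $F_a(x)=((x-a_i)\cdot(x-a_i))_{i=1}^3$, and define $F_b$ similarly. The fibres of $F_b$ on $\mathbb C^3$ are the sets $\{y,\rho y\}$, where $\rho$ is the reflection in the plane $b_1b_2b_3$. Since $\rho S_{\mathbb C}\neq S_{\mathbb C}$, the map $F_b$ is generically injective on $S_{\mathbb C}$. Both maps have finite fibres, so the hypothesis implies that $F_a(S_{\mathbb C})$ and $F_b(S_{\mathbb C})$ have the same Zariski closure.

Hence, for $x\in S$ outside a curve, there is exactly one $y\in S_{\mathbb C}$ with $F_b(y)=F_a(x)$. By uniqueness, $y$ is real. Letting $x\to a_i$ forces $y\to b_i$, and so $|a_i-a_j|=|b_i-b_j|$ for all $i,j$.

Take an isometry $g$ with $ga_i=b_i$. Each pair $(x,y)$ above has $y\in\{gx,\rho gx\}$. Thus $g$ or $\rho g$ maps a two-dimensional subset of $S$ into $S$, and is the required symmetry. ∎

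**Lemma 2.4.** *Let $k=1$, and let $(a_1,a_2)$ and $(b_1,b_2)$ each be a generic pair. Suppose $\varphi$ maps a non-empty open set of smooth points of $S$ into $S$, with $\iota(\varphi(x))=\iota(x)$ and $|\varphi(x)-b_i|=|x-a_i|$ for $i=1,2$. Then $\varphi$ is the restriction of a symmetry mapping each $a_i$ to $b_i$.*

*Proof.* Suppose first that $S$ is a surface of revolution about $\mathbb Re$. Then $|\varphi(x)|=|x|$ and $\varphi(x)\cdot e=x\cdot e$, and hence $\varphi(x)\cdot b_i-x\cdot a_i$ is constant. As $e,b_1,b_2$ are independent, $\varphi$ extends to an affine map. By Zariski density the assumed identities hold on all of $S$, and $x=a_i$ gives $\varphi(a_i)=b_i$.

The map $\varphi$ sends each orbit circle of $S$ non-constantly into itself, so it is an isometry on the plane of that circle and fixes its centre. It therefore fixes the axis pointwise, and is a rotation about the axis or a reflection in a standard mirror.

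Suppose instead that $S$ is invariant under translation along $e$. Then $\varphi(x)-x$ is parallel to $e$, and $\varphi(x)\cdot(b_1-b_2)-x\cdot(a_1-a_2)$ is constant. Again $\varphi$ is affine and $\varphi(a_i)=b_i$. The vectors $\varphi(x)-b_1$ and $x-a_1$ have the same length and the same component perpendicular to $e$. Their $e$-components thus agree up to a sign, which is constant since $S$ is irreducible. So $\varphi$ is a translation along $e$ or a reflection in a standard mirror. ∎

### 2.3 Curves on the Surface

Since $S$ is not a plane, its lines form a family of dimension at most one, and only finitely many pass through a generic point. We need three further bounds. For the theorems of Bertini and Hodge, see [6].

**Lemma 2.5.**

*(a) The planes containing a circle of $S$ form a set of dimension at most two.*

*(b) The planes $P$ for which a three-dimensional space of Killing fields is tangent to $S$ along an arc of $P\cap S$ form a set of dimension at most two.*

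*(c) The twisted cubics on the projective closure of $S$ form a family of dimension at most five.*

*Proof.* By Bertini's theorem, $f|_P$ is irreducible of degree $d=\deg f$ for a generic plane $P$. If (a) failed, $S$ would be a quadric whose generic sections are circles, that is, a sphere.

Suppose (b) fails. For generic $P$, a Killing field $\kappa$ is tangent along an arc of $P\cap S$ only if $(\kappa\cdot\nabla f)|_P$ is a scalar multiple of $f|_P$. So the linear map $(\kappa,c)\mapsto(\kappa\cdot\nabla f-cf)|_P$ has nullity at least three for an open set of planes, and hence for all planes. Consequently, if three non-collinear points impose independent tangency conditions, a Killing field tangent at all three is tangent along the whole plane section through them.

Take generic points $x_1,\dots,x_4$. By Lemma 2.1(c), some $\kappa$ is tangent at all four but not everywhere. It is tangent at each point $x$ near $x_2$ of the section through $x_1,x_2,x_3$, and hence along the section through $x_1,x,x_4$. Thus $\kappa\cdot\nabla f$ vanishes on infinitely many curves of $S$, and so on $S$, a contradiction.

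For (c), pass to a smooth projective model of $S_{\mathbb C}$ on which $h$ is the pull-back of the hyperplane class. The strict transform $T$ of a general member of the family is a smooth rational curve. The Hodge index theorem gives $d\,T^2\leq(T\cdot h)^2=9$, so $T^2\leq4$. The dimension of the family is bounded by that of the space of sections of the normal bundle of $T$, which is at most five. ∎

## 3 Lobes and Sliding Curves

In this section and the next, $(G,p)$ and $(G,q)$ are equivalent frameworks, each of them generic. A vertex $v$ is *fixed* if $q_v\in\Gamma p_v$, and *free* otherwise.

For each fixed vertex $v$, restrict its columns in the rigidity matrix to the tangent space of the orbit $\Gamma^0p_v$. This amounts to adding the constraints $\iota(p_v)$ to the matroid and contracting them. By analogy with ear decompositions, we call the subgraph formed by a circuit of the resulting row matroid a *lobe*. Every lobe is connected.

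### 3.1 The Manifold of Equivalent Pairs

Let $L$ be a lobe. For each fixed $v$, choose $g_v\in\Gamma$ defined over $\mathbb K$ with $q_v\in\Gamma^0g_vp_v$. Let $Z$ be the set of tuples $z_v=(x_v,y_v)\in S\times S$, $v\in V(L)$, which lie in a small rational box around $(p,q)$ and satisfy
$$|x_u-x_v|^2=|y_u-y_v|^2\quad(uv\in E(L)),\qquad \iota(g_vx_v)=\iota(y_v)\quad(v\text{ fixed}).$$
We call these the *edge equations* and the *orbit equations*. The following lemma adapts Connelly's argument [3] that equivalent generic frameworks share their stresses.

**Lemma 3.1.** *The set $Z$ is a manifold whose tangent space is given by the linearised equations, and both of its projections to $S^{V(L)}$ are submersions. Modulo the linearised orbit equations, the linearised edge equations have a unique dependency $\omega$ up to scale, and $\omega$ is nowhere zero.*

*Proof.* Let $m(x)$ and $m'(y)$ list the left and right sides of the equations. Since $p$ and $q$ are generic, the Zariski closures of the images of $m$ and $m'$ both equal the smallest $\mathbb K$-variety $X$ containing $m(p)=m'(q)$. This point is smooth on $X$, and $m,m'$ are submersions onto $X$ at $p,q$. So $Z$ is a fibre product of submersions, which gives the first assertion.

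If $L$ has $j$ fixed vertices, then $\dim X=(2-k)j+|E(L)|-1$ by the definition of a lobe. This is the codimension of $Z$, and the orbit equations account for $(2-k)j$ of it. Hence $\omega$ exists and is unique. Its $x$-part is a dependency of the rows of a circuit, so it is nowhere zero. ∎

Free vertices remain free near $(p,q)$, and congruence, or agreement under a symmetry, is a closed condition. We may therefore assume in studying $L$ that $(p,q)$ is a generic point of $Z$. Each of $p$ and $q$ is then still generic.

For a $\mathbb K$-semialgebraic map $\Phi$ on $Z$, let $Z_\Phi$ be its local level set through $(p,q)$. This is a manifold of codimension $\operatorname{rank}\Phi$. For $A\subseteq V(L)$, let $Z(A)$ be the level set on which only the vertices of $A$ move. The *rows at* a free vertex $v$ are the differentials with respect to $z_v$ of the equations of its incident edges.

**Lemma 3.2.**

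*(a) The rows at a free vertex have rank at least three, and its degree in $L$ is at least four.*

*(b) If $k=0$, then the neighbour of a fixed vertex of degree one is fixed.*

*(c) If $k=1$, then each fixed vertex has degree at least two. If its degree is two, then a single symmetry maps $p$ to $q$ on this vertex and both its neighbours.*

*Proof.* (a) The rows at a free vertex $v$ are dependent, and any two are independent by Lemma 2.1(a). Suppose their rank is two. Then $\dim Z(\{v\})=2$, so Lemma 2.3 gives a symmetry $g$ mapping $p$ to $q$ on three neighbours of $v$. Let $\rho$ be the reflection in the plane of their $q$-positions. Since $q_v\neq gp_v$, we have $q_v=\rho gp_v$. This puts $q_v$ on the curve $S\cap\rho S$, contrary to genericity. So the rank is at least three, and there are at least four rows.

(b) Let $v$ be the fixed vertex and $u$ its neighbour. Lemma 3.1 gives $\dim Z(\{v\})=2$. Thus the affine function $|x-p_u|^2-|g_vx-q_u|^2$ vanishes on $S$, and so $q_u=g_vp_u$.

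(c) Moving one end of a generic edge along its orbit changes its length to first order. Hence a fixed vertex $v$ cannot have degree one in a circuit. If its degree is two, then $Z(\{v\})$ is cut out of a three-dimensional manifold by two equations with dependent differentials. By the first observation its projection to $x_v$ is an immersion. So it is the graph of a map on an open subset of $S$, and Lemma 2.4 applies after replacing $p$ by $g_vp$. ∎

A vertex of $L$ is *ordinary* if it is free and has degree four, and is *exceptional* otherwise.

**Lemma 3.3.** *Suppose $L$ has a free vertex. If it has any exceptional vertices, then $k=0$, and they consist of one fixed vertex of degree two, or one free vertex of degree six, or two free vertices of degree five.*

*Proof.* The matrix defining $L$ has two columns for each free vertex and $k$ for each fixed vertex, and nullity at least $k$. Since $|E(L)|$ exceeds its rank by one,
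$$\sum_{v\text{ free}}(\deg v-4)+\sum_{v\text{ fixed}}(\deg v-2k)\leq2-2k.$$
The left side is even, and its terms are non-negative by Lemma 3.2.

If $k=1$, all terms vanish. Every neighbour of a fixed vertex is then fixed, so $L$ has no fixed vertices. If $k=0$, an edge between two fixed vertices has a zero row and does not belong to $L$. So fixed vertices have degree at least two by Lemma 3.2(b), which leaves the stated possibilities. ∎

### 3.2 Sliding Curves

Let $v$ be ordinary. The restriction of $\omega$ is the only dependency of the four rows at $v$, so any three of them are independent. Hence $z_v$ traces an analytic arc $C_v\subset S\times S$ on $Z(\{v\})$, and this arc is cut out by any three of the edge equations at $v$. We call this motion *sliding* $v$, and write $C_v^x,C_v^y$ for the two projections of $C_v$.

It is convenient to regard a pair of frameworks as one framework in a pseudo-Euclidean space, a setting considered in [5]. For $z=(x,y)$, put $\hat z=(1,x,y,|x|^2-|y|^2)\in\mathbb R^8$. Equip $\mathbb R^8$ with the non-degenerate form
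$$\langle(\tau,x,y,h),(\tau',x',y',h')\rangle=\tau h'+\tau'h-2x\cdot x'+2y\cdot y'.$$
Then $\langle\hat z,\hat z'\rangle=|x-x'|^2-|y-y'|^2$, so the edge equations say that adjacent vertices are orthogonal. Let $\Lambda_v$ be the span of $\{\hat z:z\in C_v\}$, and put $r_v=\dim\Lambda_v$. A subspace is *isotropic* if the form vanishes identically on it.

**Lemma 3.4.** *Let $v$ be ordinary.*

*(a) The projections to $(\tau,x)$ and to $(\tau,y)$ are injective on $\Lambda_v$. Thus $2\leq r_v\leq4$, and $C_v$ lies in the graph of an affine bijection between the affine spans of $C_v^x$ and $C_v^y$.*

*(b) Sliding an ordinary vertex does not change $\Lambda_v$.*

*(c) If $u$ is an ordinary neighbour of $v$, then $\Lambda_u\perp\Lambda_v$.*

*(d) If $r_v\geq3$, then $\Lambda_v$ is isotropic or the form has rank at least three on it.*

*Proof.* The space $\Lambda_v$ is orthogonal to $\hat z_w$ for each of the four neighbours $w$ of $v$. Their $q$-positions are affinely independent, so a vector $(0,0,y,h)$ with this property is zero. The other projection is similar, and (a) follows.

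Part (b) is clear unless we slide a neighbour $u$ of $v$. In that case the other three neighbours still cut out $C_v$. Since $\hat z_u$ remains orthogonal to $\Lambda_v$ as $u$ slides, we also obtain (c).

The null vectors of a real form of rank one or two lie in the union of two hyperplanes. An analytic arc of null vectors cannot then span the space, which proves (d). ∎

We say that $\Phi$ *confines* a vertex $a$ if the map $z_a$ has rank at most one on $Z_\Phi$.

**Lemma 3.5.** *Let $u$ be an ordinary neighbour of $a$ such that $\Lambda_u$ is constant on $Z_\Phi$. Suppose that either*

*(i) $a$ has another neighbour $w$ such that $z_w$ is constant on $Z_\Phi$, or such that $w$ is ordinary and $\Lambda_w$ is constant on $Z_\Phi$; or*

*(ii) $q_u$ and two further points of $C_u^y$ span a plane which is not a mirror.*

*Then $\Phi$ confines $a$. If, moreover, $a$ is ordinary and sliding $a$ preserves $\Phi$, then $\Lambda_a$ is constant on $Z_\Phi$.*

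*Proof.* Take the point $(p_u,q_u)$, a second point of $C_u$, and either $(p_w,q_w)$ or a third point of $C_u$. By Lemmas 2.1 and 3.4(a), they can be chosen so that both projected triples are non-collinear and the plane of the second triple is not a mirror. Throughout $Z_\Phi$, the vertex $a$ remains orthogonal to these three points. If $z_a$ had rank at least two, Lemma 2.3 would show that $u$ is fixed.

In the last assertion, the image of $z_a$ on $Z_\Phi$ is one analytic arc containing all the sliding curves of $a$ which occur. They therefore have the same span. ∎

**Lemma 3.6.** *If $\Phi$ confines every vertex of a non-empty set $U$, and $j$ of these vertices are stationary on $Z_\Phi$, then $|U|+k+j\leq\operatorname{rank}\Phi$.*

*Proof.* The map $(z_u)_{u\in U}$ has rank at least $2|U|+k$ on $Z$, since we can vary $x$ freely and can also apply $\Gamma^0$ to $y$. Its rank is at most $\operatorname{rank}\Phi+|U|-j$. ∎

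**Lemma 3.7.** *Let $H$ be a component of the subgraph of $L$ induced by the ordinary vertices. If $H$ contains a cycle, then it is a cycle or a complete multipartite graph.*

*Proof.* Let $A\subseteq V(H)$ induce a connected graph with $i(A)$ edges. The $4|A|-i(A)$ edge equations involving $A$, differentiated with respect to the vertices of $A$, have exactly one dependency, because this is true at each vertex. Hence $\dim Z(A)=i(A)+1$.

Suppose that $A$ induces a cycle and that $v\in V(H)-A$ has exactly one neighbour $a$ in $A$. The rank of $z_a$ on $Z(A)$ is $\dim Z(A)-\dim Z(A-a)=2$. But $\Lambda_v$ is constant on $Z(A)$, and the other neighbour of $a$ outside $A$ is stationary. This contradicts Lemma 3.5(i). So $H$ has no induced subgraph consisting of a cycle and a pendant edge.

Olariu [15] showed that a connected graph with no induced triangle with a pendant edge is triangle-free or complete multipartite. We may thus assume that $H$ is triangle-free and is not a cycle. Some vertex outside a shortest cycle has a neighbour on it, and hence two, so that cycle has length four.

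Extend it to a maximal complete bipartite subgraph. A vertex outside this subgraph with a neighbour on one side has none on the other. The 4-cycles through that neighbour force it to be adjacent to the whole of the first side, contradicting maximality. So the subgraph is $H$. ∎

## 4 Lobes Containing a Free Vertex

We can now prove the result on which the characterisation rests.

**Theorem 4.1.** *If a lobe $L$ has a free vertex, then all its vertices are free, and $p$ and $q$ are congruent on $V(L)$.*

*Proof.* For a component $H$ of the subgraph induced by the ordinary vertices, let $d(H)=4|V(H)|-2|E(H)|$ be the number of edges leaving it. Choose $H$ with $d(H)$ minimum, and let $W$ consist of $V(H)$ and its neighbours. By Lemma 3.3 the numbers $d(H)$ sum to at most ten, so $H$ is the only component if $d(H)\geq6$.

The graph $K_5$ is dependent. So if $L$ contains it then $L=K_5$, and the theorem follows from Lemma 3.3. Assume that $L$ contains no $K_5$.

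**Claim 4.2.** *We have $|W|\geq6$, and one of the following holds.*

*(I) $H$ is $K_4$, $K_{1,1,1,2}$, $K_{1,2,2}$ or $K_{2,2,2}$.*

*(II) $H$ is a cycle of length four or five, completely joined to two exceptional vertices, which are adjacent when the length is four.*

*(III) $H$ is $K_{2,3}$, $K_{2,4}$, $K_{3,3}$, $K_{3,4}$ or $K_{4,4}$. In the first two cases there are two exceptional vertices, each with four neighbours in $H$. In the third there is one, adjacent to all of $H$.*

*Proof.* All degrees in $H$ lie between two and four, so Lemma 3.7 applies. Besides the listed graphs and $K_5$, the only candidates with $d(H)\leq10$ are $K_3$, $K_{1,1,2}$ and $K_{1,1,3}$. These have $d(H)=6$, which forces a single exceptional vertex, of degree six. This is impossible, as each has a vertex of degree two.

The statements about exceptional vertices follow from the values of $d(H)$. Finally, $K_4$ must have two exceptional neighbours because $L$ contains no $K_5$, and the bound on $|W|$ follows in every case. ∎

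For $v\in V(H)$, choose a vertex $v'$ as follows. It is a neighbour of $v$ in $H$ in case (I), an exceptional vertex in case (II), and another vertex on the same side as $v$ in case (III). Let $U$ consist of $V(H)$ and the exceptional vertices with at least two neighbours in $H$. Then $|U|\geq5$, and $|U|\geq7$ in case (III).

Starting from $v,v'$, we can order $U$ so that every later vertex has two earlier neighbours in $V(H)\cup\{v'\}$. Lemmas 3.4(b) and 3.5(i) then show that $(\Lambda_v,z_{v'})$ confines all of $U$. By Lemma 3.6,
$$|U|+k+1\leq\operatorname{rank}\Lambda_v+\delta,\tag{1}$$
where $\operatorname{rank}\Lambda_v$ is the rank of $\Lambda_v$ as a map from $Z$ to a Grassmannian, and $\delta$ is the rank of $z_{v'}$ on its level set. We have $\delta\leq4$, and $\delta\leq3$ in cases (I) and (II), where $v'$ is adjacent to $v$.

**Claim 4.3.** *Every $v\in V(H)$ has $r_v\geq3$.*

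*Proof.* Suppose $r_v=2$. Then $C_v^x$ and $C_v^y$ lie on lines of $S$, and an edge equation at $v$ shows that the affine map between these lines is an isometry. Thus $\operatorname{rank}\Lambda_v\leq1+1+1=3$. This contradicts (1) in case (III).

The line containing $C_v^y$ is one of finitely many determined by $q_v$. By Lemma 2.2 it does not lie in $\nu_{q_v}(q_{v'})$. In cases (I) and (II), orthogonality to two points of $C_v$ therefore imposes two independent conditions on $y_{v'}$. So $\delta\leq2$, again contradicting (1). ∎

**Claim 4.4.** *Either all the spaces $\Lambda_v$, $v\in V(H)$, are isotropic, or none is. All are isotropic in case (I), and when $H$ is a 4-cycle.*

*Proof.* If $\Lambda_v$ is isotropic, the form has rank $8-2r_v\leq2$ on $\Lambda_v^\perp$. By Lemma 3.4(c,d), the spaces of its neighbours in $H$ are isotropic too.

Suppose none is isotropic. A triangle in $H$ would give three mutually orthogonal subspaces of $\mathbb R^8$, on each of which the form has rank at least three. This is impossible. If $H$ is a 4-cycle, the adjacent exceptional vertices $s,t$ span an isotropic plane, and the form has rank four on $\{\hat z_s,\hat z_t\}^\perp$. This space contains the orthogonal spaces of two adjacent vertices of $H$, which is also impossible. ∎

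**Claim 4.5.** *Every $v\in V(H)$ has $r_v=4$.*

*Proof.* Suppose $r_v=3$. Let $P,P'$ be the planes of $C_v^x,C_v^y$, and let $\alpha:P\to P'$ be the affine bijection of Lemma 3.4(a), with linear part $A$. On a level set of $(P,P')$ the Zariski closures of the two arcs are constant, and $\alpha$ determines $\Lambda_v$. We first show that $\alpha$ is constant there, unless both curves are circles, when it has at most one parameter.

If $\Lambda_v$ is isotropic then $\alpha$ is an isometry, and the assertion holds because a non-linear irreducible plane curve with infinitely many isometries is a circle.

Otherwise both curves are non-degenerate conics. Let $B,B'$ be their quadratic parts. The function $|x|^2-|\alpha x|^2$ agrees on $C_v^x$ with an affine function, so $|\xi|^2-|A\xi|^2$ is a multiple of $B(\xi)$. As $B'(A\xi)$ is also a multiple of $B(\xi)$, if the second conic is a circle then so is the first. Moreover, an infinitesimal variation of $\alpha$ gives an affine vector field tangent to the second conic, whose linear part $D$ satisfies $\eta\cdot D\eta\in\mathbb RB'(\eta)$.

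- For $aX^2+bY^2=1$, the tangent fields are $c(bY,-aX)$. The quadratic form is $c(b-a)XY$, so $c=0$ unless $a=b$.
- For $Y=aX^2$, they are $c(1,2aX)+c'(X,2Y)$. The form is $c'X^2+2acXY+2c'Y^2$, so $c=c'=0$.

This proves the assertion. With Lemma 2.5(a), it gives $\operatorname{rank}\Lambda_v\leq6$, and $\operatorname{rank}\Lambda_v\leq4$ if $P'$ is a mirror.

If $\Lambda_v$ is isotropic, then in fact $\operatorname{rank}\Lambda_v\leq5$. Otherwise $(P,P')$ would have rank six. Keeping $P'$ constant, the maps $\alpha^{-1}$ would move one curve rigidly within $S$ with three degrees of freedom, while its plane $P$ ranged over an open set. This contradicts Lemma 2.5(b).

Now suppose that $P'$ is a mirror. Then $k=1$ by Lemma 2.1(b), so $H=L$ is $K_{2,2,2}$ or $K_{4,4}$. Inequality (1) gives $8\leq4+3$ or $10\leq4+4$, a contradiction.

So $P'$ is not a mirror, and $\Lambda_v$ confines all of $W$. For $k=0$ this follows by repeated use of Lemma 3.5(ii). For $k=1$ we use (ii) at the neighbours of $v$, and then (i). Lemma 3.6 yields
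$$6\leq|W|\leq\operatorname{rank}\Lambda_v\leq6.$$
Since $|W|=6$, we are in case (I) or $H$ is a 4-cycle. By Claim 4.4, $\Lambda_v$ is isotropic, so $\operatorname{rank}\Lambda_v\leq5$, a contradiction. ∎

It follows that $\Lambda_u=\Lambda_v^\perp$ for every edge $uv$ of $H$.

**Claim 4.6.** *The spaces $\Lambda_v$, $v\in V(H)$, are isotropic.*

*Proof.* Suppose not. Then $H$ is bipartite, its sides have spaces $\Lambda$ and $\Lambda^\perp$, and we are in case (III). By Lemma 3.4(d), $\dim(\Lambda\cap\Lambda^\perp)\leq1$. So at most one exceptional vertex has neighbours on both sides, which rules out $K_{2,3}$.

Let $v_1,\dots,v_m$ be a largest side, with space $\Lambda$, and let $a_1,a_2,\dots$ be the other side. Either $m=4$, or $H=K_{3,3}$ and we let $v_4=s$ be the exceptional vertex. In both cases each $a_i$ has neighbours $v_1,\dots,v_4$, and the vectors $\hat z_{v_j}$ form a basis of $\Lambda$. Write $\omega_{ij}=\omega_{a_iv_j}$ for $j\leq m$.

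Let $\pi$ be the projection to $(\tau,x)$, viewed as homogeneous coordinates on projective 3-space. For $u\in V(H)$, put
$$\sigma(u)=\sum_{w:\,uw\in E(L)}\omega_{uw}\hat z_w.$$
The dependency of the rows at $u$ says that $\sigma(u)$ is orthogonal to the tangent space at $\hat z_u$ of the image of $S\times S$. In particular, $\pi\sigma(u)$ is a point of the normal line at $p_u$. Since that dependency is unique, $\sigma(a_i)\in\Lambda$ is determined up to scale by $\Lambda$ and $z_{a_i}$.

Slide $v_1$ to the position $\sum_{j=1}^4c_j\hat z_{v_j}$. As $C_{v_1}$ spans $\Lambda$, all $c_j$ are non-zero except at isolated positions. Let $\tilde\omega$ be the new dependency. For $2\leq j\leq m$ the rows at $v_j$ are unchanged, so $\tilde\omega_{ij}=\lambda_j\omega_{ij}$ for some $\lambda_j$. Also, $\sigma(a_i)$ is multiplied by a scalar $\mu_i$. Comparing its coefficients, and setting $\lambda_1=0$, gives
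$$\frac{c_j}{\omega_{ij}}=\frac{\mu_i-\lambda_j}{\tilde\omega_{i1}}\qquad(1\leq j\leq m).\tag{2}$$
Thus the matrix $(1/\omega_{ij})$ has rank at most two.

If it had rank one, so would $(\omega_{ij})$. For $m=4$, the normals at $p_{a_1}$ and $p_{a_2}$ would then meet. For $m=3$, the three planes $\nu_{p_s}(p_{a_i})$ would share a line. Both are excluded by Lemma 2.2 and genericity. So we may write $1/\omega_{ij}=[\alpha_i,\beta_j]$, where the $\alpha_i$ span $\mathbb R^2$, the $\beta_j$ span $\mathbb R^2$, and the bracket is the determinant.

By (2), the vector $(1/\tilde\omega_{i1})_i$ lies in the column space, so $1/\tilde\omega_{i1}=[\alpha_i,\gamma]$ for some $\gamma\neq0$. Then (2) gives $c_j\beta_j-c_1\beta_1=-\lambda_j\gamma$. Hence $c_j[\gamma,\beta_j]$ is independent of $j\leq m$, and it is non-zero because the $\beta_j$ span. Projectively, and modulo $\hat z_s$ when $m=3$, the vertex $v_1$ therefore slides along
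$$\zeta(\gamma)=\sum_{j=1}^m\frac{\hat z_{v_j}}{[\gamma,\beta_j]}.$$
Since $C_{v_1}$ spans $\Lambda$, no two $\beta_j$ are proportional. So $\zeta$ is a rational normal curve of degree $m-1$, with $\zeta(\beta_j)=\hat z_{v_j}$ and $\zeta(\alpha_i)=\sigma(a_i)$.

*Case 1: $m=4$.* Here $T=\pi\zeta$ is a twisted cubic on the projective closure of $S$. Regard $T$ as a map on $Z$. On its level set each $x_{v_j}$ has rank at most one.

The same is true of each $x_{a_i}$. Indeed, $\pi\sigma(a_i)\in T$ is one of the finitely many points in which the normal at $x_{a_i}$ meets the closure of $S$. It is thus locally a $\mathbb K$-semialgebraic function of $x_{a_i}$ alone, and is non-constant by Lemma 2.2. If $x_{a_i}$ had rank two on the level set, $T$ would be the Zariski closure of the local image of this function. It would then be defined over $\mathbb K$, although it contains the generic point $p_{v_1}$.

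The map $(x_{v_1},\dots,x_{v_4},x_{a_1},x_{a_2})$ has rank twelve on $Z$. Hence $\operatorname{rank}T\geq6$, contradicting Lemma 2.5(c).

*Case 2: $m=3$.* Put $\zeta'(\gamma)=\sum_i\hat z_{a_i}/[\alpha_i,\gamma]$, again modulo $\hat z_s$. When $v_1$ slides to $\zeta(\gamma)$, the vector $\sigma(v_1)$ becomes $\zeta'(\gamma)$. The same calculation applies to every vertex of $H$, with $\zeta$ and $\zeta'$ interchanged for the $a_i$.

Apply $\pi$ and project from $p_s$. We obtain two parametrised conics $\bar\zeta,\bar\zeta'$ in the projective plane of lines through $p_s$. For each $u\in V(H)$ there is a parameter, $\beta_j$ or $\alpha_i$, at which their two values are the images of $p_u$ and $\pi\sigma(u)$. These values are distinct. Otherwise, by genericity, they would remain equal as $u$ slides. The conics would then coincide, and the six generic images of the points $p_u$ would lie on one conic.

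The lines joining $\bar\zeta(\gamma)$ to $\bar\zeta'(\gamma)$ thus trace an irreducible curve $\Delta$ in the dual plane, which contains $\nu_{p_s}(C_{v_1}^x)$ and all six points $\nu_{p_s}(p_u)$. By Lemma 2.2, $\Delta$ is the Zariski closure of $\nu_{p_s}(C_{v_1}^x)$. It therefore lies in the closure of $\nu_{p_s}(S\cap Q)$, where $Q$ is the quadric cone over $\bar\zeta$.

On the level set of $(x_s,Q)$, each of the six points $x_u$ consequently has rank at most one. The map $(x_s,Q)$ has rank at most $2+5$. So the seven points $x_u$, $u\in W$, together have rank at most $7+6<14$, contradicting Lemma 3.1. ∎

By Claim 4.6, all the spaces $\Lambda_v$ equal one isotropic space $\Lambda=\Lambda^\perp$, and it contains $\hat z_w$ for every $w\in W$. Hence $p$ and $q$ are congruent on $W$. It remains to show that $W=V(L)$ and that no vertex is fixed.

For $v\in V(H)$, the linear dependency of the four vectors $p_v-p_w$ in $\mathbb R^3$ also holds for $q$. It is thus a dependency of the rows at $v$, and is proportional to $\omega$. So the stress $\omega$ on the edges meeting $H$ is in equilibrium in $\mathbb R^3$ at every vertex of $H$. The forces it exerts on the exceptional vertices have zero sum and zero total moment.

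If $H$ has no exceptional neighbour, then $H=L$. If it has exactly one, say $s$, then the force at $s$ vanishes. The edges meeting $H$ are then dependent, so they form all of $L$. Moreover, $s$ has degree at least four by Lemma 2.1(a), and is free by Lemma 3.3.

If $H$ has two exceptional neighbours $s,t$, then both are free, and the forces on them are parallel to $p_s-p_t$. By Lemma 2.1(a), each has at least three neighbours in $H$. Hence $d(H)\geq6$, so $H$ is the only component and $W=V(L)$. ∎

## 5 $\mathcal M$-Connected Graphs

Matroid connectivity carries Theorem 4.1 from a lobe to the whole graph.

**Lemma 5.1.** *Let $(G,p)$ and $(G,q)$ be equivalent generic frameworks, where $G$ is $\mathcal M$-connected. Then they are congruent, or every vertex is fixed.*

*Proof.* Let $u$ be free and let $w$ be any other vertex. Some circuit $C$ of $\mathcal R(G)$ meets both. Its nowhere zero dependency survives the restriction of columns, so $C$ contains a lobe $L$ which meets $u$. By Theorem 4.1, $L$ has no fixed vertices. It is therefore dependent in $\mathcal R(G)$, and $E(L)=C$. The same theorem now gives $|p_u-p_w|=|q_u-q_w|$, and shows that $w$ is free. So the argument applies to every pair of vertices. ∎

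By Lemma 2.1(c), $K_n$ has rank $2n-\max\{6-n,k\}$ for $n\geq4$. The usual stress of $K_5$ in $\mathbb R^3$ is nowhere zero, so $K_5$ is the only circuit on at most five vertices.

**Lemma 5.2.** *Every $\mathcal M$-connected graph is rigid, except that $K_5$ has rank nine when $k=0$. Consequently, a graph is independent if and only if it contains no $K_5$ and every non-empty vertex set $X$ induces at most $2|X|-k$ edges.*

*Proof.* Let $G$ be $\mathcal M$-connected and $p$ generic. The equivalent frameworks near $p$ form an analytic manifold. Generic frameworks are dense in it, since it contains $p$. Let $q$ be one of them.

If all vertices are fixed, then $q_v=h_vp_v$ with $h_v\in\Gamma^0$ near the identity. When $k=1$, the length of $uv$ is locally a strictly monotone function of $h_u^{-1}h_v$, so all the $h_v$ are equal. Together with Lemma 5.1, this shows that $q$ is always congruent to $p$. Hence $G$ has the same rank as the complete graph on its vertices.

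In particular, a circuit other than $K_5$ with $n$ vertices has $2n-k+1$ edges. This gives the description of independence. ∎

For $k=1$, that description is the theorem of Nixon, Owen and Power [14]. In both cases it gives a polynomial-time independence test, and hence a polynomial-time test for $\mathcal M$-connectivity.

**Lemma 5.3.** *If $G$ is connected and $\mathcal R(G)$ has more than one component, then some component is a single edge, or $k=0$ and some component is a $K_5$.*

*Proof.* Otherwise all components are rigid by Lemma 5.2. Two of them have intersecting vertex sets $V_1,V_2$. Their union has rank at most
$$2(|V_1|+|V_2|-1)-k<(2|V_1|-k)+(2|V_2|-k),$$
whereas rank is additive over components. ∎

## 6 Global Rigidity of $\mathcal M$-Connected Graphs

We first prove sufficiency, for which no bound on the number of vertices is needed.

**Lemma 6.1.** *If $G$ is $(k+1)$-connected and $\mathcal M$-connected, then every generic framework $(G,p)$ is globally rigid.*

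*Proof.* We may assume $G\neq K_5$. Let $n=|V|$, and let $(G,q)$ be equivalent to $(G,p)$. By Lemma 5.2 the squared edge lengths have transcendence degree $2n-k$ over $\mathbb K$. So $q$ is generic if $k=0$. If $k=1$, it becomes generic after applying an element of $\Gamma^0$ which is generic over $\mathbb K(q)$. By Lemma 5.1, we may now assume that all vertices are fixed.

Suppose $k=0$, and write $q_v=g_vp_v$. For an edge $uv$, the equation $|g_ux-g_vy|=|x-y|$ holds at a generic pair, and so on all of $S\times S$. Taking $x=y$ gives $g_u=g_v$. As $G$ is connected, one symmetry maps $p$ to $q$.

Suppose $k=1$. The restricted rigidity matrix is, up to non-zero scaling, an oriented incidence matrix of $G$, so the lobes are the cycles. Any two adjacent edges lie on a cycle, since $G$ is 2-connected. By Lemma 3.2(c), one symmetry maps $p$ to $q$ on both edges. By Lemma 2.1(b), it is determined by its effect on either edge. The same symmetry therefore serves for all edges. ∎

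For necessity we adapt Hendrickson's argument [7], as was done in [10]. We work on a complete algebraic curve because $S$ may be singular or unbounded.

**Lemma 6.2.** *Let $(G,p)$ be generic and globally rigid, where $G$ is connected and has $n\geq7-k$ vertices. Then $G$ is $(k+1)$-connected and $\mathcal M$-connected.*

*Proof.* By Lemma 2.1(d), the equivalent frameworks form the orbit $\Gamma p$. Hence $G$ is rigid. If $k=1$ and $v$ is a cut vertex, reflect one side in the standard mirror through $p_v$. By Lemma 2.1(b), the resulting equivalent framework is not in $\Gamma p$. So $G$ is $(k+1)$-connected.

Suppose that $G$ is not $\mathcal M$-connected. Let $E_0$ be a component given by Lemma 5.3, with $n_0$ vertices and rank $r_0$, and let $E_1=E-E_0$. Let $\ell_i$ be the squared length map of $E_i$, and $X_i$ the Zariski closure of its image. As the ranks add, the image of $(\ell_0,\ell_1)$ has closure $X_0\times X_1$. The variety $X_0$ is invariant under scaling, since it is either a line or the nine-dimensional variety of squared distances of five points in 3-space.

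Let $t$ be the squared length of one edge of $E_0$. Put $t_0=t(p)$ and $\mathbb K'=\mathbb K(\ell_0(p)/t_0,\ell_1(p))$. Then $\mathbb K'$ has transcendence degree $2n-k-1$ over $\mathbb K$, and $t_0$ is transcendental over $\mathbb K'$.

If $k=1$, choose a vertex $v_0$ and a standard mirror $\Pi$ defined over $\mathbb K$. Move $p$ by $\Gamma^0$ so that $p_{v_0}\in\Pi$, consider only frameworks with $v_0$ on $\Pi$, and let $\Gamma'$ be the finite stabiliser of $\Pi$ in $\Gamma$. If $k=0$, impose no such condition and let $\Gamma'=\Gamma$.

Let $Y$ be the set of these frameworks $q$ for which
$$\ell_0(q)=t(q)\,\ell_0(p)/t_0,\qquad \ell_1(q)=\ell_1(p).$$
It is defined over $\mathbb K'$ and is invariant under $\Gamma'$. Since $G$ is rigid, the length map on the frameworks under consideration is a local isomorphism onto $X_0\times X_1$ at $p$. So $Y$ is a smooth curve near $p$, with local coordinate $t$.

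Take the smooth projective model of the irreducible component of $Y$ through $p$. Among its real points at which $t$ is finite, let $I$ be the connected component containing $p$. As $t\geq0$, either $I$ is a circle, or it is an interval with $t\to+\infty$ at both ends. Let $\Gamma''$ be the stabiliser of $I$ in $\Gamma'$.

We show that $\Gamma''$ acts freely on $I$. Suppose $g\neq1$ fixes a point of $I$. Since $G$ is connected and $t$ is finite, all differences $q_u-q_v$ have finite limits at this point. These limits are fixed by the linear part of $g$, which is non-trivial because $g$ has finite order. They are therefore the differences of a planar framework.

If $t\neq0$ at this point, its squared edge lengths have transcendence degree at least $2n-k-1$, exceeding the planar bound $2n-3$. If $t=0$, the vertices of $E_0$ coincide, and the planar bound applied to $\ell_1(p)$ gives
$$2n-k-r_0\leq2(n-n_0+1)-3.$$
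This is false both when $(n_0,r_0)=(2,1)$ and when $(n_0,r_0,k)=(5,9,0)$.

Thus $I/\Gamma''$ is again a circle, or an interval with $t\to+\infty$ at both ends. Since $dt\neq0$ at $p$, the value $t_0$ is taken at a second point of this quotient. The poles of the coordinate functions and the singular points of the curve are algebraic over $\mathbb K'$, whereas $t_0$ is not. So the second point represents a framework $q\in Y$, equivalent to $p$ and not in $\Gamma''p$.

By global rigidity, $q=gp$ for some $g\in\Gamma$. If $k=1$, both $\Pi$ and $g\Pi$ are the standard mirror through $q_{v_0}$. So $g\in\Gamma'$ in either case. It maps the unique branch of $Y$ at $p$ to the unique branch at $q$, and hence preserves $I$. This gives $q\in\Gamma''p$, a contradiction. ∎

Lemmas 6.1 and 6.2 together give our characterisation.

**Theorem 6.3.** *Let $(G,p)$ be a generic framework on a surface of type $k\leq1$, where $G$ is connected and has at least $7-k$ vertices. Then $(G,p)$ is globally rigid if and only if $G$ is $(k+1)$-connected and $\mathcal M$-connected.*

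**Corollary 6.4.** *A generic framework with at least six vertices on a surface of type 1 is globally rigid if and only if its graph is 2-connected and redundantly rigid.*

*Proof.* A disconnected framework is not globally rigid, since $\Gamma^0$ can move one component. An $\mathcal M$-connected graph is rigid by Lemma 5.2 and has every edge in a circuit, so it is redundantly rigid. Conversely, a connected redundantly rigid graph is $\mathcal M$-connected by Lemma 5.3. Now apply Theorem 6.3. ∎

## 7 Concluding Remarks

On surfaces of type 0, redundant rigidity cannot replace $\mathcal M$-connectivity. Let $G$ consist of two copies of $K_5$ with one common vertex. By Lemma 5.2, deleting any one edge from each copy leaves 18 independent edges on nine vertices. So $G$ is connected and redundantly rigid, and satisfies the necessary conditions of [10] for the ellipsoid. But its two copies of $K_5$ are different components of $\mathcal R(G)$, and Theorem 6.3 shows that no generic framework of $G$ is globally rigid.

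The lower bound on the number of vertices is used only for necessity, through Lemma 2.1(d), and we have not classified the smaller graphs. Irreducibility of the surface is used throughout. It would be interesting to find the corresponding characterisation when each vertex is assigned to one component of a reducible surface, such as a union of coaxial cones.

## References

[1] J. Bochnak, M. Coste and M.-F. Roy. *Real Algebraic Geometry*. Springer, 1998.

[2] K. Clinch. Global rigidity of 2-dimensional direction-length frameworks with connected rigidity matroids. arXiv:1608.08559, 2016.

[3] R. Connelly. Generic global rigidity. *Discrete Comput. Geom.*, 33:549–563, 2005.

[4] R. Connelly and W. Whiteley. Global rigidity: the effect of coning. *Discrete Comput. Geom.*, 43:717–735, 2010.

[5] S.J. Gortler and D.P. Thurston. Generic global rigidity in complex and pseudo-Euclidean spaces. In *Rigidity and Symmetry*, pages 131–154. Springer, 2014.

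[6] R. Hartshorne. *Algebraic Geometry*. Springer, 1977.

[7] B. Hendrickson. Conditions for unique graph realizations. *SIAM J. Comput.*, 21:65–84, 1992.

[8] B. Jackson and T. Jordán. Connected rigidity matroids and unique realizations of graphs. *J. Combin. Theory Ser. B*, 94:1–29, 2005.

[9] B. Jackson, T. Jordán and Z. Szabadka. Globally linked pairs of vertices in equivalent realizations of graphs. *Discrete Comput. Geom.*, 35:493–512, 2006.

[10] B. Jackson, T.A. McCourt and A. Nixon. Necessary conditions for the generic global rigidity of frameworks on surfaces. *Discrete Comput. Geom.*, 52:344–360, 2014. arXiv:1306.2346.

[11] B. Jackson and A. Nixon. Stress matrices and global rigidity of frameworks on surfaces. *Discrete Comput. Geom.*, 54:586–609, 2015.

[12] B. Jackson and A. Nixon. Global rigidity of generic frameworks on the cylinder. *J. Combin. Theory Ser. B*, 139:193–229, 2019.

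[13] A. Nixon, J.C. Owen and S.C. Power. Rigidity of frameworks supported on surfaces. *SIAM J. Discrete Math.*, 26:1733–1757, 2012.

[14] A. Nixon, J.C. Owen and S.C. Power. A characterization of generically rigid frameworks on surfaces of revolution. *SIAM J. Discrete Math.*, 28:2008–2028, 2014.

[15] S. Olariu. Paw-free graphs. *Inform. Process. Lett.*, 28:53–54, 1988.
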